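\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\hgt}{\mathop{\rm ht}\nolimits}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\begin{center}
\large\bf On integrality and zeros of fluxbrane polynomials\\
corresponding to simple Lie algebras
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove two results on the fluxbrane polynomials $H_s$ of an arbitrary simple Lie algebra. First, in the variables $p_s=P_s/n_s$ all their coefficients are positive integers, one for each weight of a fundamental representation. Second, a complex number $z\ne0$ is a zero of $H_s$ for some positive parameters if and only if $|\arg z|>\pi/m_s$. Here the rank is at least two, and $m_s$ is the height of the highest root of the same length as the $s$-th simple root. We also obtain congruences that link the polynomials of each exceptional algebra to those of a smaller algebra.
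\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq}
\frac{d}{dz}\left(\frac{z}{H_s}\frac{d}{dz}H_s\right)=P_s\prod_{s'=1}^{r}H_{s'}^{-A_{ss'}},
\end{equation}
for positive functions $H_1,\dots,H_r$ on $(0,+\infty)$, subject to
\begin{equation}\label{bc}
H_s(+0)=1 .
\end{equation}
The parameters $P_s$ are positive, and $(A_{ss'})$ is the Cartan matrix of a finite-dimensional simple Lie algebra $\cal G$ of rank $r$.

These functions govern the fluxbrane solutions of \cite{Iflux}, which generalize Melvin's magnetic universe \cite{Melv}. Ivashchuk \cite{Iflux} conjectured that they are polynomials,
\begin{equation}\label{pol}
H_s(z)=1+\sum_{k=1}^{n_s}P_s^{(k)}z^k,\qquad n_s=2\sum_{s'=1}^r (A^{-1})_{ss'} .
\end{equation}
Golubtsova and Ivashchuk \cite{GI} gave a program that finds the polynomials for one classical algebra at a time, and stated several relations between them without proof. The review \cite{BI} tabulates the polynomials for ranks up to five and for $E_6$, and treats the general case as a conjecture. Polynomiality itself, however, follows from the solution of Toda equations by matrix elements \cite{K,LS}; see in particular \cite{KLNW}. We recall this in Proposition 1 and claim no novelty for it.

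That solution expresses the coefficients as sums of fractions with factorials in the denominators. To shorten the denominators, the parameters
\begin{equation}\label{p}
p_s=P_s/n_s
\end{equation}
are used in \cite{I14,BI}. In the tabulated cases the denominators then disappear altogether. We know of no general statement or explanation of this fact.

{\bf Special solutions.} If all $p_s$ are equal to $p$, then $H_s=(1+pz)^{n_s}$ \cite{Iflux}. In \cite{GI} this serves as a test of the calculations. We show that this one solution controls the denominators of all the coefficients.

{\bf Remark: open Toda chains.} With $z=e^{-2u}$, the functions $q^s=-\ln H_s-n_su$ solve the open Toda chain equations of $\cal G$. Thus the complex zeros of $H_s$ are the singularities of $q^s$ in complex time.

In this paper we prove the following for all simple Lie algebras.
\begin{itemize}
\item The monomials of $H_s$ in the variables (\ref{p}) correspond exactly to the weights of the $s$-th fundamental representation, and \emph{every coefficient is a positive integer} (Theorem 1).
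\item For $r\geq2$, the zeros of $H_s$, taken over all positive parameters, fill \emph{exactly} the region $|\arg z|>\pi/m_s$ (Theorem 2).
\item If the height of the highest root is a prime, as it is for all five exceptional algebras, then $H_s$ factorizes modulo this prime (Theorem 3).
\end{itemize}

Two earlier results are close to Theorem 2. For $A_r$, the sector $|\arg z|\leq\pi/r$ is zero-free by Karp's theorem on Wronskians of totally positive spaces \cite{Karp}. For general $\cal G$ with Coxeter number $h$, the open sector $|\arg z|<\pi/(h-1)$ can be extracted from the inclusion of the complex crown in the complexified Iwasawa domain \cite{Huck,GK}. Our proof uses neither result. It gives the exact answer at every node, and at the short nodes the zero-free sector is strictly larger than $\pi/(h-1)$.

\section{Simple Lie algebras and their representations}

Here we fix the notation and list the standard facts that are used below.

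{\bf Roots and weights.} Let $e_s,f_s,h_s$ be Chevalley generators, $\alpha_s$ the simple roots and $\omega_s$ the fundamental weights. Thus $\alpha_s(h_{s'})=A_{ss'}$ and $\alpha_s=\sum_{s'}A_{ss'}\omega_{s'}$. The Weyl group $W$ has simple reflections $\sigma_s$ and longest element $w_0$. The dual Weyl vector is
$$
\delta=\frac12\sum_{\alpha>0}\alpha^\vee=\frac12\sum_s n_sh_s,\qquad \alpha_s(\delta)=1 .
$$
For $\beta=\sum k_s\alpha_s$ we write $\hgt\beta=\beta(\delta)=\sum k_s$ and $p^\beta=\prod p_s^{k_s}$. The elements
\begin{equation}\label{ef}
e=\sum_s\sqrt{n_s}\,e_s,\qquad f=\sum_s\sqrt{n_s}\,f_s,\qquad [e,f]=2\delta,
\end{equation}
span a principal $sl(2)$ subalgebra.

{\bf Representations.} Let $V_\lambda$ be the irreducible module with highest vector $v_\lambda$. It carries a symmetric bilinear form with $(v_\lambda,v_\lambda)=1$ and $(e_sx,y)=(x,f_sy)$. Distinct weight spaces are orthogonal, and the form is positive definite on real vectors. We write $\langle x,y\rangle=(x,\bar y)$ and $\|x\|^2=\langle x,x\rangle$. The weights in $W\lambda$ are called extremal.

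{\bf Groups.} Let $G$ be the simply connected Chevalley group of $\cal G$, with torus $T$ and unipotent subgroups $U^{\pm}$. We need three facts \cite{St,Ja}.

\begin{itemize}
\item[(G1)] Kostant's $\mathbb Z$-form of the enveloping algebra generates from $v_\lambda$ a lattice $L_\lambda$, which is the direct sum of its weight components. The group $G(R)$ acts on $L_\lambda\otimes R$ for every commutative ring $R$. The form is integer-valued on $L_\lambda$. Each extremal component is spanned by a vector $v_\mu$ with $(v_\mu,v_\mu)=1$.
\item[(G2)] (Bruhat decomposition.) Over any field, each element of $G$ can be written as $u_-\dot w u_+$, where $u_\pm\in U^\pm$ and $\dot w$ normalizes $T$ and represents some $w\in W$. The cell $w=1$ is an open subscheme isomorphic to $U^-\times T\times U^+$.
\item[(G3)] (Iwasawa decomposition.) If $\cO$ is a discrete valuation ring with fraction field $K$, then $G(K)=G(\cO)\,T(K)\,U^+(K)$.
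\end{itemize}

\section{Coefficients of fluxbrane polynomials}

\subsection{Solution of the equations}

Let $x_\mu$ be the component of weight $\mu$ of the vector $\exp(f)v_\lambda$. Put
\begin{equation}\label{def}
c_\lambda(\mu)=(x_\mu,x_\mu),\qquad \cH_\lambda(p)=\sum_\mu c_\lambda(\mu)\,p^{\lambda-\mu}.
\end{equation}
The vector $x_\mu$ is $(\sqrt n)^{\lambda-\mu}$ times the corresponding component of $\exp(\sum f_s)v_\lambda$. Hence $c_\lambda(\mu)$ is a nonnegative rational number.

The vector $v_\lambda$ is a highest vector of weight $N=2\lambda(\delta)$ for the subalgebra (\ref{ef}). Therefore $(f^kv_\lambda,f^kv_\lambda)=k!\,N(N-1)\cdots(N-k+1)$, and we get the sum rule
\begin{equation}\label{sum}
\sum_{\hgt(\lambda-\mu)=k}c_\lambda(\mu)=\binom Nk .
\end{equation}
For $\lambda=\omega_s$ we have $N=n_s$.

\medskip
{\bf Proposition 1} (cf.\ \cite{K,LS,KLNW}). {\it For $P_s\geq0$ the problem (\ref{eq}), (\ref{bc}) has the unique solution $H_s(z)=\cH_{\omega_s}(zp_1,\dots,zp_r)$. If all $P_s>0$, its degree is $n_s$.}

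\medskip
{\bf Proof.} Write $v=v_{\omega_s}$ and $\Delta_s(g)=(v,gv)$. The vector $v\otimes f_sv-f_sv\otimes v$ is a highest vector of squared norm 2 and of weight $2\omega_s-\alpha_s=-\sum_{s'\ne s}A_{ss'}\omega_{s'}$. A tensor product of the vectors $v_{\omega_{s'}}$ is a unit highest vector of the same weight. Comparing their diagonal matrix elements gives
\begin{equation}\label{jac}
(v,gv)(f_sv,gf_sv)-(f_sv,gv)(v,gf_sv)=\prod_{s'\ne s}\Delta_{s'}(g)^{-A_{ss'}} .
\end{equation}
Put
\begin{equation}\label{EF}
E=\sum_s\sqrt{P_s}\,e_s,\qquad F=\sum_s\sqrt{P_s}\,f_s,
\end{equation}
and $g=\exp(aE)\exp(bF)$. Then $\Delta_s(g)=\cH_{\omega_s}(ab\,p)$. Since $Fv=\sqrt{P_s}f_sv$, identity (\ref{jac}) becomes $\partial_a\partial_b\ln\Delta_s=P_s\prod_{s'}\Delta_{s'}^{-A_{ss'}}$. This is (\ref{eq}) with $z=ab$. The degree follows from (\ref{sum}).

For any solution the right side of (\ref{eq}) is bounded near $0$. So $zH_s'/H_s$ has a limit at $0$, and this limit is zero by (\ref{bc}). Hence
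$$
\ln H_s(z)=P_s\int_0^z\ln(z/y)\prod_{s'}H_{s'}(y)^{-A_{ss'}}\,dy .
$$
Since $\int_0^z\ln(z/y)\,dy=z$, the usual contraction estimate gives uniqueness near $0$, and then everywhere. $\square$

\medskip
The first main result is the following.

\medskip
{\bf Theorem 1.} {\it Let $\cal G$ be any simple Lie algebra and $\lambda$ any dominant weight.

{\rm(a)} For every weight $\mu$ of $V_\lambda$, the coefficient $c_\lambda(\mu)$ is a positive integer.

{\rm(b)} For extremal $\mu$,
\begin{equation}\label{prod}
c_\lambda(\mu)=\prod_{\alpha>0}(\hgt\alpha)^{\lambda(\alpha^\vee)-|\mu(\alpha^\vee)|}.
\end{equation}

{\rm(c)} Let $p_1,\dots,p_r$ be positive rational numbers. The coefficients of $\cH_\lambda(zp)\in\mathbb Q[z]$ have the same least common denominator as the numbers $c_\lambda(\mu)p^{\lambda-\mu}$ with $\mu$ extremal.}

\medskip
The essential points are the integrality in (a) and statement (c). Positivity is a short consequence of a theorem of Lusztig. Products like (\ref{prod}) are known: see \cite{K} for the lowest weight and \cite{BKK,Ca} for flag minors. We include a proof in the form needed here.

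\subsection{Integrality}

Let $K$ be a number field and $\cO$ the localization of its ring of integers at a prime $\mathfrak p$, with valuation $\val$. The next lemma starts from the familiar fact that a point of a flag variety has a nonzero extremal coordinate \cite{GS}. We apply this fact over the residue field, in a form that excludes cancellation between weights of equal height.

\medskip
{\bf Lemma 1.} {\it Let $g=\kappa tu\in G(K)$ be an Iwasawa decomposition {\rm(G3)}, and let $y=gv_\lambda=\sum_\mu y_\mu$. Then each of the three numbers
$$
\min_\mu\val(y_\mu,y_\mu),\qquad
\min_{\mu\in W\lambda}\val(y_\mu,y_\mu),\qquad
\min_k\val\!\!\sum_{\hgt(\lambda-\mu)=k}\!\!(y_\mu,y_\mu)
$$
is equal to $2\val\lambda(t)$.}

\medskip
{\bf Proof.} We have $y=\lambda(t)y'$, where $y'=\kappa v_\lambda\in L_\lambda\otimes\cO$. By (G1), every $(y'_\mu,y'_\mu)$ lies in $\cO$. So all three numbers are at least $2\val\lambda(t)$.

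Reduce $\kappa$ modulo $\mathfrak p$ and write the result as $u_-\dot wu_+$, by (G2). Put $\nu=w\lambda$. Then, for some unit $b$,
$$
y'\equiv b\,v_\nu+(\hbox{components of weights $\mu$ with }\hgt\mu<\hgt\nu)\pmod{\mathfrak p}.
$$
Thus $(y'_\nu,y'_\nu)\equiv b^2$ is a unit. Moreover, $y'_\mu\equiv0$ for every other weight $\mu$ of the same height as $\nu$. So the sum of $(y'_\mu,y'_\mu)$ over this height is also a unit. Hence the bound is attained in all three cases. $\square$

\medskip
Let the $p_s$ be positive rationals. Take $K=\mathbb Q(\sqrt{P_1},\dots,\sqrt{P_r})$ and $g=\exp F\in U^-(K)$, with $F$ from (\ref{EF}). Then $(y_\mu,y_\mu)=c_\lambda(\mu)p^{\lambda-\mu}$, and the sums in Lemma 1 are the coefficients of $\cH_\lambda(zp)$. The equality of the second and third minima at every prime proves (c).

Now put $p_1=\dots=p_r=1$. By (\ref{sum}) the sums are the binomial coefficients $\binom Nk$, so the third minimum is $0$. Then the first minimum is $0$ as well. Hence the rational number $c_\lambda(\mu)$ has nonnegative valuation at every prime, and so it is an integer.

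The same argument gives integrality of the group element itself.

\medskip
{\bf Corollary 1.} {\it The element $\exp f$ belongs to $U^-(\cO)$ for every prime of every number field containing all $\sqrt{n_s}$.}

\medskip
{\bf Proof.} Take $\lambda=\sum\omega_s$ and write $\exp f=\kappa tu$. We have just seen that $\lambda(t)$ is a unit. Hence so is $(v_\lambda,\kappa v_\lambda)=\lambda(t)^{-1}$. Since $\lambda$ is regular, the reduction of $\kappa$ lies in the cell $w=1$. This cell is open and $\cO$ is local, so $\kappa\in U^-(\cO)T(\cO)U^+(\cO)$. By uniqueness of this decomposition over $K$, the first factor is $\exp f$. $\square$

\medskip
For primes not smaller than the Coxeter number, integrality of the principal $SL(2)$ is well known \cite{Se}. With the square roots in (\ref{ef}), no restriction on the prime is needed.

\subsection{Positivity}

If $\cal G$ is simply laced, the $f_s$ act by matrices with nonnegative entries in the canonical basis of $V_\lambda$, which contains $v_\lambda$ \cite[Theorem 22.1.7]{Lu}. Hence all the vectors $f_{s_1}\cdots f_{s_k}v_\lambda$ have nonnegative coordinates.

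Otherwise, $\cal G$ embeds by folding into a simply laced algebra, with each $f_s$ a sum of lowering generators. The module $V_\lambda$ is generated by the highest vector of an irreducible module of the larger algebra. The same conclusion then holds in the canonical basis of that module.

The vectors $f_{s_1}\cdots f_{s_k}v_\lambda$ of weight $\mu$ span the weight space, and $x_\mu$ is their linear combination with strictly positive coefficients. So $x_\mu\neq0$. This completes the proof of (a).

\subsection{Extremal coefficients}

Put $F_0=\sum f_s$. For a real regular element $X$ of the Cartan subalgebra there is a unique $u(X)\in U^-$ with $\Ad u(X)(X+F_0)=X$. In particular, $u(\delta)=\exp(-F_0)$. Let $y(X)=u(X)v_\lambda$.

Fix $s$ and put $a=\alpha_s(X)$. A direct calculation gives
$$
\Ad\exp(-ae_s)\,(X+F_0)=\sigma_sX+F_0 .
$$
So $g=u(\sigma_sX)\exp(-ae_s)u(X)^{-1}$ sends $X$ to $\sigma_sX$, and therefore represents $\sigma_s$.

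Consider the parabolic subgroup generated by $U^-$, $T$ and $\exp(\mathbb Ce_s)$. The element $g$ lies in its Levi factor, so it equals the product of the projections of its three factors. This product lies in the $s$-th subgroup $SL(2)$ and has upper right entry $-a$. Since it represents $\sigma_s$,
$$
g=\begin{pmatrix}0&-a\\ 1/a&0\end{pmatrix}
=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}\begin{pmatrix}1/a&0\\ 0&a\end{pmatrix}.
$$
As $e_sv_\lambda=0$, we have $y(\sigma_sX)=g\,y(X)$. Taking components gives
$$
\|y(\sigma_sX)_{\sigma_s\nu}\|=|\alpha_s(X)|^{-\nu(h_s)}\,\|y(X)_\nu\| .
$$
Start from $\|y(X)_\lambda\|=1$ and apply this identity along steps with $\nu(h_s)>0$. Since $\sigma_s$ permutes the positive roots other than $\alpha_s$, induction gives
$$
\|y(X)_\mu\|=\prod_{\alpha>0,\ \mu(\alpha^\vee)<0}|\alpha(X)|^{\mu(\alpha^\vee)},\qquad\mu\in W\lambda .
$$
For $X=\delta$ this means
\begin{equation}\label{pre}
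c_\lambda(\mu)=n^{\lambda-\mu}\prod_{\alpha>0}(\hgt\alpha)^{\mu(\alpha^\vee)-|\mu(\alpha^\vee)|}.
\end{equation}

By (\ref{sum}), $c_\lambda(w_0\lambda)=1$. The heights and the numbers $n_s$ are invariant under $-w_0$. So (\ref{pre}) at $\mu=w_0\lambda$ gives $n^\lambda=\prod_{\alpha>0}(\hgt\alpha)^{\lambda(\alpha^\vee)}$. By linearity this holds with any weight in place of $\lambda$. Applying it to $\lambda-\mu$ turns (\ref{pre}) into (\ref{prod}). Theorem 1 is proved. $\square$

\section{Zeros of fluxbrane polynomials}

Let $\theta_s$ be the dominant root in the orbit $W\alpha_s$, and put $m_s=\hgt\theta_s$. The values of $m_s$ are as follows.

\begin{center}
\begin{tabular}{l|ccccccccc}
&$A_r$&$B_r$&$C_r$&$D_r$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$\alpha_s$ long&$r$&$2r-1$&$2r-1$&$2r-3$&5&11&11&17&29\\
$\alpha_s$ short&&$r$&$2r-2$&&3&8&&&
\end{tabular}
\end{center}

{\bf Theorem 2.} {\it Let $r\geq2$. A complex number $z$ is a zero of $H_s$ for some $P_1,\dots,P_r>0$ if and only if $z\ne0$ and $|\arg z|>\pi/m_s$, where $\arg z\in(-\pi,\pi]$.}

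\medskip
Positivity of the coefficients alone gives only the sector $|\arg z|<\pi/n_s$. For $E_8$ the degree $n_s$ reaches $270$, while $m_s=29$. In terms of the Toda chain, $q^s(u)$ is holomorphic on the strip $|{\rm Im}\,u|\leq\pi/(2m_s)$, and no wider strip works for all parameters.

\subsection{Absence of zeros}

Write $m=m_s$, so that $m\geq2$. A common rescaling of the $P_j$ rescales $z$, and $H_s$ has positive coefficients. It therefore suffices to exclude $H_s(e^{\ii\varphi})=0$ for $0<\varphi\leq\pi/m$. With $E,F$ from (\ref{EF}), we have
$$
H_s(e^{\ii\varphi})=e^{\ii\varphi\,\omega_s(\delta)}(v_{\omega_s},\gamma v_{\omega_s}),\qquad
\gamma=\exp(E)\exp(-\ii\varphi\delta)\exp(F).
$$
Suppose that this vanishes, and write $\gamma=u_-\dot wu_+$. Then $w\omega_s\ne\omega_s$, so a reduced word for $w$ contains $\sigma_s$. The inversion attached to this letter is a positive root $\beta\in W\alpha_s$ with $w\beta<0$.

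We now pass to a different representation, namely $V=V_{\theta_s}$. The eigenvalues of $\delta$ grade it as $V=\bigoplus_{j=-m}^mV^j$, and $V^m$ is the highest weight line. The root $\beta$ is an extremal weight of $V$. The nonzero vector $Y=u_+^{-1}v_\beta$ satisfies
$$
Y\in V^{\geq1},\qquad \gamma Y=u_-\dot wv_\beta\in V^{\leq-1}.
$$
Since $F$ lowers the degree by exactly one, $(\delta-F)Y\in V^{\geq0}$. So this vector is orthogonal to $\gamma Y$.

Put $y=\exp(F)Y=\sum_jy_j$ with $y_j\in V^j$. The operators $E$ and $F$ are adjoint, and $\exp(F)(\delta-F)=\delta\exp(F)$. Hence
$$
0=\langle\gamma Y,(\delta-F)Y\rangle=\langle\exp(-\ii\varphi\delta)y,\delta y\rangle=\sum_j j\,e^{-\ii j\varphi}\|y_j\|^2 .
$$
The imaginary part gives
$$
\sum_{j=-m}^m j\sin(j\varphi)\,\|y_j\|^2=0 .
$$
Here $j\sin(j\varphi)$ is nonnegative for all $j$ and positive for $0<|j|<m$. It follows that $y=y_m+y_0+y_{-m}$.

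The vector $Y=\exp(-F)y$ has no components of degree $0$ or $-1$. As $m\geq2$, this means
$$
\frac{(-F)^m}{m!}y_m+y_0=0,\qquad \frac{(-F)^{m+1}}{(m+1)!}y_m-Fy_0=0 .
$$
Eliminating $y_0$ gives $F^{m+1}y_m=0$. But $F$ is conjugate to $f$ under $T$, and $f^{2m}$ does not annihilate the highest vector. So $y_m=0$. Then $y\in V^{\leq0}$, and hence $Y\in V^{\leq0}\cap V^{\geq1}=0$. This is a contradiction.

\subsection{Existence of zeros}

Define $\zeta$ in the Cartan subalgebra by $\alpha_s(\zeta)=0$ and $\alpha_j(\zeta)=1$ for $j\ne s$. Among the weights $\mu$ of $V_{\omega_s}$, the value $\mu(\zeta)$ is maximal exactly at $\omega_s$ and $\omega_s-\alpha_s$. Choose $w$ with $w\alpha_s=\theta_s$. Then $\mu(w\zeta)$ is maximal exactly at $\mu_0=w\omega_s$ and $\mu_0-\theta_s$.

Put $p_j=\varepsilon^{\alpha_j(w\zeta)}$ and let $\varepsilon\to+0$. After division by a power of $\varepsilon$, the polynomial $H_s$ tends to
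$$
z^{\hgt(\omega_s-\mu_0)}\bigl(c_{\omega_s}(\mu_0)+c_{\omega_s}(\mu_0-\theta_s)\,z^m\bigr).
$$
Both coefficients are positive, so the limit has a zero with argument $\pi/m$. By Hurwitz's theorem, zeros of $H_s$ approach it.

For positive parameters $H_s$ has fixed degree and $H_s(0)=1$. So the least value of $|\arg z|$ over its zeros depends continuously on $p$. This value is $\pi$ at $p=(1,\dots,1)$, and it comes arbitrarily close to $\pi/m$. It therefore takes every value in $(\pi/m,\pi]$. Rescaling and complex conjugation finish the proof of Theorem 2. $\square$

\section{Examples of polynomials}

If $\omega_s$ is minuscule, all weights are extremal and (\ref{prod}) gives the whole polynomial. This leads to closed formulas for all classical series, which replace the program of \cite{GI}. Related sums for Toda systems appear in \cite{GEI,LWY}.

\subsection{$A_r$-polynomials}

The weights of $V_{\omega_s}$ correspond to $s$-element subsets $I\subset\{0,\dots,r\}$. Let $I_0=\{0,\dots,s-1\}$, and put
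$$
D(I)=\prod_{i\in I,\ j\notin I}|i-j|,\qquad M(I)=\prod_{i\in I}(z^ip_1\cdots p_i).
$$
Then
\begin{equation}\label{A}
H_s=\sum_I\frac{D(I_0)}{D(I)}\,\frac{M(I)}{M(I_0)} .
\end{equation}

\subsection{$D_r$-, $B_r$- and $C_r$-polynomials}

For $D_r$ take $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<r$ and $\alpha_r=\epsilon_{r-1}+\epsilon_r$. Then $\epsilon_i(\delta)=r-i$, and (\ref{prod}) gives
$$
H_r=\sum_{I\subset\{1,\dots,r\},\ |I|\ {\rm even}}\ (zp)^{\sum_{i\in I}\epsilon_i}\prod_{i\in I,\ j\notin I}\frac{2r-i-j}{|i-j|}.
$$
Exchanging $p_{r-1}$ and $p_r$ gives $H_{r-1}$.

For $s\leq r-2$, the polynomial $H_s$ is given by (\ref{A}) for $A_{2r-2}$ with the parameters
$$
\Bigl(p_1,\dots,p_{r-2},\ \frac{p_{r-1}+p_r}{2},\ \frac{2p_{r-1}p_r}{p_{r-1}+p_r},\ p_{r-2},\dots,p_1\Bigr).
$$
For $s=1$ this follows from (\ref{sum}): each height carries one weight, except for the pair $\pm\epsilon_r$, whose coefficients are equal by (\ref{prod}). For $s\leq r-3$, the $s$-th equation (\ref{eq}) is the same for both algebras, and it determines $H_{s+1}$ from $H_s$ and $H_{s-1}$. The claim follows by induction.

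The series $B_r$ and $C_r$ are obtained by the identifications in Section 6.1.

As a check on \cite{GI}, the top coefficient of $H_2$ for $D_4$ must be $P_1^2P_2^4P_3^2P_4^2/(6^6\cdot10^4)$. The denominator is $466560000$; one zero is missing in the value printed there.

\subsection{An $E_8$-polynomial}

The highest root $\theta$ of $E_8$ is a fundamental weight. All nonzero weights of $V_\theta$ are extremal, and $0$ is the only weight of height zero. By (\ref{sum}) and (\ref{prod}), the polynomial of degree $58$ is
$$
\binom{58}{29}(zp)^\theta+\sum_{\mu\ {\rm a\ root}}(zp)^{\theta-\mu}\prod_{\alpha>0}(\hgt\alpha)^{\theta(\alpha^\vee)-|\mu(\alpha^\vee)|}.
$$
By Theorem 1, each of these 240 products is an integer.

\section{Some relations between polynomials}

\subsection{Identification, reduction and duality}

The relations stated in \cite{GI} follow from the uniqueness in Proposition 1.

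Consider an automorphism of a simply laced Dynkin diagram with no two adjacent nodes in one orbit. If the parameters are constant on orbits, then by uniqueness so are the $H_s$. They solve (\ref{eq}) for the folded matrix $\bar A_{IJ}=\sum_{j\in J}A_{ij}$, where $i\in I$. The numbers $n_s$ are unchanged, because they are determined by $\sum_{s'}A_{ss'}n_{s'}=2$. This gives $C_r$ from $A_{2r-1}$, $B_r$ from $D_{r+1}$, $F_4$ from $E_6$ and $G_2$ from $D_4$.

If $P_j=0$, then $H_j=1$. The remaining functions solve (\ref{eq}) for the diagram with the node $j$ removed.

The duality identities of \cite{BI} also hold for every $\cal G$. The Weyl element of the principal $SL(2)$ is an isometry representing $w_0$. It sends $f^kv_\lambda/k!$ to $\pm f^{N-k}v_\lambda/(N-k)!$, and hence $x_\mu$ to $\pm x_{w_0\mu}$. So $c_\lambda(w_0\mu)=c_\lambda(\mu)$, that is,
$$
\cH_\lambda(p)=p^{\lambda-w_0\lambda}\,\cH_\lambda(\hat p_1^{-1},\dots,\hat p_r^{-1}),\qquad \hat p_s=p^{-w_0\alpha_s}.
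$$

\subsection{Congruences}

Theorem 1 allows us to reduce the polynomials modulo primes. Let $\theta$ be the highest root and $J=\{s:\alpha_s(\theta^\vee)=0\}$. Let $\cH^J_\lambda$ be the polynomial (\ref{def}) of the semisimple subalgebra ${\cal G}_J$ with diagram $J$. It is formed with the restriction of $\lambda$ and with the degrees $n_s^J$ of that subalgebra. We put $n_s^J=0$ for $s\notin J$.

\medskip
{\bf Theorem 3.} {\it If $\ell=\hgt\theta$ is a prime, then
$$
\cH_\lambda(p)\equiv(1+p^\theta)^{\lambda(\theta^\vee)}\,\cH_\lambda^J(p)\pmod\ell .
$$}

{\bf Proof.} The positive roots not orthogonal to $\theta$ are permuted by minus the reflection in $\theta$. So the sum of their coroots, which is $\sum_s(n_s-n_s^J)h_s$, is a multiple of $\theta^\vee$. Evaluating $\theta$ on it gives
\begin{equation}\label{nJ}
\sum_s(n_s-n_s^J)h_s=\ell\,\theta^\vee .
\end{equation}
In particular, $n_s\equiv n_s^J\pmod\ell$.

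Take a prime $\mathfrak p$ over $\ell$ in a number field containing all $\sqrt{n_s}$ and $\sqrt{n_s^J}$. Choose signs so that $\sqrt{n_s^J}\equiv\sqrt{n_s}\pmod{\mathfrak p}$; the signs do not affect (\ref{def}). Put $f_J=\sum\sqrt{n_s^J}f_s$.

Write $\exp f=\prod_{\alpha>0}\exp(t_\alpha f_\alpha)$, using a Chevalley basis and a fixed order with $\theta$ last. Then $t_\alpha$ is the coefficient of $f_\alpha$ in $f^k/k!$, where $k=\hgt\alpha$, with respect to Kostant's basis of ordered divided powers. So $k!\,t_\alpha$ is an integer polynomial in the $\sqrt{n_s}$.

For $\alpha\ne\theta$ we have $k<\ell$. Hence $t_\alpha$ is congruent modulo $\mathfrak p$ to the corresponding coordinate of $\exp f_J$. The remaining coordinate $t=t_\theta$ is $\mathfrak p$-integral by Corollary 1, while the $\theta$-coordinate of $\exp f_J$ is zero. Therefore
$$
\exp f\equiv\exp(f_J)\exp(tf_\theta)\pmod{\mathfrak p}.
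$$

The subalgebra ${\cal G}_J$ commutes with the $sl(2)$ of the root $\theta$. Under their direct sum, $v_\lambda$ generates a tensor product of two irreducible modules, with the product form. Also, $\theta$ is not in the span of the roots of ${\cal G}_J$. Taking the squares of the weight components and using (G1), we obtain
$$
\cH_\lambda(p)\equiv(1+t^2p^\theta)^{\lambda(\theta^\vee)}\,\cH^J_\lambda(p)\pmod{\mathfrak p}.
$$
Finally, put all $p_s=z$ and take $\lambda\ne0$. By (\ref{sum}) and (\ref{nJ}),
$$
(1+t^2z^\ell)^{\lambda(\theta^\vee)}\equiv(1+z)^{\ell\lambda(\theta^\vee)}\equiv(1+z^\ell)^{\lambda(\theta^\vee)} .
$$
Hence $t^2\equiv1$, and the theorem follows. $\square$

\medskip
The theorem applies to every exceptional algebra:

\begin{center}
\begin{tabular}{c|ccccc}
$\cal G$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$\ell$&5&11&11&17&29\\
${\cal G}_J$&$A_1$&$C_3$&$A_5$&$D_6$&$E_7$
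\end{tabular}
\end{center}

For example, the first $G_2$-polynomial of \cite{BI}, taken at $z=1$, is
$$
1+6p_1+15p_1p_2+20p_1^2p_2+15p_1^3p_2+6p_1^3p_2^2+p_1^4p_2^2 .
$$
Modulo 5 it equals $(1+p_1^3p_2^2)(1+p_1)$.

\section{Conclusions}

For every simple Lie algebra we have shown that the fluxbrane polynomials, written in the variables $p_s$, have positive integer coefficients. These coefficients are indexed by the weights of the fundamental representations and refine the binomial coefficients. We have also determined the set of all possible complex zeros of each polynomial, and proved congruences that cover the exceptional algebras. The results on coefficients and zeros apply to a semisimple algebra one simple summand at a time.

Two questions remain open here. Our proof of integrality is arithmetic, and it does not say what the integers $c_\lambda(\mu)$ count. We also do not have an analogue of Theorem 3 for primes smaller than $\hgt\theta$.

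\end{document}
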